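\documentclass[prb,aps]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Relaxation of Current Sheet and Complex Surface Impedance of Current-Carrying Metal Film}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The response of a thin metal film with a strong DC current to a low-frequency wave is calculated beyond the quasi-uniform and logarithmic approximations used so far. Electrons trapped by the magnetic field of the current form a sheet, which the wave moves across the sample. We derive the equation of this motion from the balance between the magnetic pressure and the momentum carried to the boundaries by untrapped electrons. The surface impedance, known only in its purely imaginary limit, is found to obey a Debye law. Above the relaxation frequency it becomes real and independent of the current, the frequency, and the mean free path. The kinks predicted at the extrema of the surface electric field turn out to be square-root cusps, which are rounded at finite frequency. We also obtain the amplification factor and the nonlinear reactance to power accuracy, and the low-frequency absorption for arbitrary displacements of the sheet.
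\end{abstract}
\maketitle

\section{Introduction}

Pure metals at low temperatures respond nonlinearly to rather weak electromagnetic fields, although their electrons stay close to equilibrium. The cause is the magnetic field of the currents in the sample, which bends the trajectories that determine the conductivity. This {\it magnetodynamic} nonlinearity is reviewed in Refs.~\cite{rev1,rev2}. Its manifestations include current states~\cite{CS}, negative differential resistance~\cite{NDR}, and the pinch effect~\cite{pinch}.

A simple example is a film whose thickness $d$ is much less than the mean free path $l$. The magnetic field of a DC current varies from $H$ on one face to $-H$ on the other, and electrons winding around the zero-field plane do not reach the boundaries. Kaner, Makarov, Snapiro, and Yampol'skii~\cite{KMSY} showed that these {\it trapped} electrons dominate the conductivity if
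\begin{equation}
d\ll (Rd)^{1/2}\ll l,\qquad R=cp_F/eH .
\end{equation}
Here $-e$ is the electron charge and $p_F$ is the Fermi momentum. A nonlinear resistance of thin plates has been observed~\cite{exp}.

Derev'anko, Tkachev, and Yampol'skii~\cite{DTY} added an AC field $h=h_m\cos\omega t$, collinear with the field of the current. They predicted amplification of the surface electric field, kinks in its time dependence, and a purely imaginary impedance. Their calculation rests on two approximations. First, the electric field in the kinetic equation is taken to be uniform. This confines the theory to the lowest frequencies and leaves out absorption. Second, only the leading logarithm is retained in the current of untrapped electrons, and the {\it surface} electrons, which return to the same boundary, are dropped. The opposite limit of a thin skin layer was considered in Ref.~\cite{transp}. We know of no treatment of the intermediate frequencies.

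Here we remove both approximations for $h_m\ll H$, which is the region of strong amplification. The trapped electrons form a sheet centered at $x_0=\xi d/2$. We show that its small displacements obey the equation
\begin{equation}
\tau\dot\xi+\xi+\frac{\beta}{\Lambda_0}\,\xi|\xi|^{1/2}=\mu\,\frac{h(t)}{H},
\label{main}
\end{equation}
\begin{equation}
\mu=\frac{1.08\,l}{\Lambda_0(Rd)^{1/2}},\qquad
\tau=\frac{0.427\,\sigma_0d^2}{c^2\Lambda_0}\Big(\frac dR\Big)^{1/2},\qquad
\Lambda_0=\ln\frac{10.6R}{d},\qquad \beta=2.01 .
\label{const}
\end{equation}
The bulk conductivity is $\sigma_0=Ne^2l/p_F$, where $N$ is the electron density. All the numerical constants in Eq.~(\ref{const}) are obtained in closed form.

Equation (\ref{main}) holds for $\omega\tau\ll\mu$, whereas the quasi-uniformity condition of Ref.~\cite{DTY} amounts to $\omega\tau\ll1/\mu\Lambda_0^2$. Its first term, the friction against surface electrons, makes the impedance real at $\omega\tau\gg1$. Its third term turns the kinks into cusps. The linear part of the equation has the form used by Gittleman and Rosenblum for pinned vortices in superconductors~\cite{GR}. Our tools are Chambers' integration along trajectories~\cite{Chambers}, orbit averaging, and the projection on a translation mode familiar from the theory of domain walls.

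\section{Problem statement and geometry}

We use the model of Ref.~\cite{DTY}: a spherical Fermi surface, a constant mean free path, diffuse boundaries, and a fixed total current. The film occupies $|x|<d/2$. The current density $j$ and the electric field $E$ are directed along $y$, and the total magnetic field ${\cal H}$ along $z$, with ${\cal H}(\pm d/2,t)=h(t)\mp H$.

Define a dimensionless potential by $\varphi'=-e{\cal H}/cp_F$, where the prime denotes $\partial/\partial x$. We set $\varphi=0$ at its minimum $x=x_0(t)$. Maxwell's equations become
\begin{equation}
\varphi''=\frac{4\pi e}{c^2p_F}\,j,\qquad
E=E(x_0,t)+\frac{p_F}{e}\frac{\partial\varphi}{\partial t},\qquad
\varphi'(\pm d/2)=\frac{\pm1-h/H}{R}.
\label{Max}
\end{equation}
Put $\varphi_\pm=\varphi(\pm d/2)$. The difference $\Phi=\varphi_--\varphi_+$ is proportional to the magnetic flux in the film and determines the measured signal,
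\begin{equation}
\Delta{\cal E}=E(d/2)-E(-d/2)=-(p_F/e)\,\dot\Phi .
\label{signal}
\end{equation}
Intermediate formulas are written for $\Phi\ge0$. The other sign follows by the reflection $x\to-x$.

Let ${\bf n}$ be the direction of the electron velocity and $s$ the path length. At frequencies below the collision frequency $\nu$, the nonequilibrium part $\Psi$ of the distribution satisfies
\begin{equation}
\frac{d\Psi}{ds}+\frac{\Psi}{l}=n_yE(x,t),\qquad
j=\frac{3\sigma_0}{4\pi l}\int d\Omega\,n_y\Psi ,
\label{kin}
\end{equation}
with $\Psi=0$ for electrons leaving a boundary. No assumption is made about the $x$ dependence of $E$.

The small parameters are
\begin{equation}
\theta=(d/R)^{1/2},\qquad (1+\omega\tau)/\mu,\qquad h_m/H,\qquad \omega/\nu .
\label{small}
\end{equation}
``Power accuracy'' means that only relative corrections of these orders are discarded. In particular, Eq.~(\ref{kin}) omits the isotropic part of $\Psi$, that is, the Hall potential. This part is of order $\theta lE$ and adds to $n_yE$ a source of order $\theta E$, so its effect lies within this accuracy.

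\section{Electron dynamics, current density, and balance of forces}

The quantities $n_z$ and $P=n_y+\varphi$ are conserved along a trajectory, and
\begin{equation}
dn_x/ds=n_y\varphi' .
\label{nx}
\end{equation}
The solid angle element is $d\Omega=dP\,dn_z/|n_x|$. Write $n_\perp=(1-n_z^2)^{1/2}$. For grazing electrons $|n_y|\simeq n_\perp$, and
\begin{equation}
n_x^2=2n_\perp(\varepsilon-\varphi)\quad(n_y<0),\qquad
n_x^2=2n_\perp(\varepsilon+\varphi)\quad(n_y>0),
\end{equation}
where $\varepsilon=n_\perp+P$ and $\varepsilon=n_\perp-P$, respectively. There are three groups.
\begin{enumerate}
\item Trapped electrons have $n_y<0$ and $0<\varepsilon<\varphi_+$.
\item Flying electrons cross the film. They have $\varepsilon>\varphi_-$ for $n_y<0$, or $\varepsilon>0$ for $n_y>0$.
\item Surface electrons with $n_y<0$ have $\varphi_+<\varepsilon<\varphi_-$ and return to the right face. Those with $n_y>0$ have $\varepsilon<0$ and occur at both faces.
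\end{enumerate}

A trapped electron makes many oscillations within the length $l$. Hence $\Psi=ln_y\langle E\rangle_\varepsilon$, where
\begin{equation}
\langle E\rangle_\varepsilon=\frac{1}{T(\varepsilon)}\int\frac{E\,dx}{\sqrt{\varepsilon-\varphi}},\qquad
T(\varepsilon)=\int\frac{dx}{\sqrt{\varepsilon-\varphi}},
\end{equation}
and the integrals run between the turning points. Integration over $n_z$ gives
\begin{equation}
j_{tr}=C\sigma_0\hat SE,\qquad
\hat SE=\frac12\int_{\varphi(x)}^{\varphi_+}\frac{\langle E\rangle_\varepsilon\,d\varepsilon}{\sqrt{\varepsilon-\varphi(x)}},\qquad
C=\frac{36\pi^{1/2}}{5\Gamma^2(1/4)} .
\label{jtr}
\end{equation}
For a uniform field, $\hat S1=(\varphi_+-\varphi)^{1/2}$, and this is the known result~\cite{KMSY,DTY}. The operator $\hat S$ has a positive kernel. It is symmetric and nonnegative, since $\int W\hat SE\,dx=\frac12\int T\langle W\rangle_\varepsilon\langle E\rangle_\varepsilon\,d\varepsilon$.

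Flying and surface electrons travel along {\it chords}, which begin and end on a boundary. The chord lengths are of order $(Rd)^{1/2}$ or less, so the term $\Psi/l$ can be dropped. Define $Y[W]=\int Wn_y\,ds$ along a chord. Let $d\Sigma=dP\,dn_z$ be the measure on chords, summed over both starting faces, so that $dx\,d\Omega=d\Sigma\,ds$.

Each chord has a partner which passes the same values of $x$ and $n_y$ in reverse order. Their ordered double integrals add up to a product. The untrapped current therefore satisfies
\begin{equation}
\int Wj_u\,dx=\frac{3\sigma_0}{8\pi l}\int d\Sigma\;Y[W]\,Y[E]
\label{form}
\end{equation}
for any $W(x)$.

Now multiply the first of Eqs.~(\ref{Max}) by $\varphi'$ and integrate across the film. The left side gives $-2hH(e/cp_F)^2$. By Eq.~(\ref{nx}), $Y[\varphi']$ equals the increment $\Delta n_x$ along the chord. For a trapped orbit, Eq.~(\ref{kin}) gives $\oint\Psi\,dn_x=l^{-1}\oint\Psi n_x\,ds$. The large constant part of $\Psi$ drops out of this integral, and the remainder is smaller than the chord contribution by the factor $(Rd)^{1/2}/l$. We obtain the balance of forces,
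\begin{equation}
hH=-\frac34Ne\int d\Sigma\;\Delta n_x\,Y[E]=-\frac{3\pi}{4}Ne\int G(x)E(x)\,dx ,
\label{balance}
\end{equation}
\begin{equation}
G=\frac2\pi\int dP\,dn_z\,\frac{n_yD}{|n_x|}.
\end{equation}
Here $D=|n_x|_+-|n_x|_-$ for flying electrons and $D=\pm2|n_x|_\pm$ for surface electrons at the face $\pm d/2$. The subscripts denote boundary values.

The function $G$ can be found for a well of any shape. Split the integration at $\varepsilon=M$, with $\theta^2\ll M\ll1$. For steep trajectories $D=-n_y\Phi/|n_x|$, and their contribution is
\begin{equation}
G_0=-\frac{2\Phi}{\pi}\int dn_z\,n_\perp\Big(\ln\frac{2n_\perp}{M}-2\Big)=\Phi\Big(\ln M+\frac32\Big).
\end{equation}
The grazing electrons with $n_y<0$ and $n_y>0$ give, respectively,
\begin{align}
G_1&=-\int_{\varphi_-}^{M}\frac{\sqrt{\varepsilon-\varphi_+}-\sqrt{\varepsilon-\varphi_-}}{\sqrt{\varepsilon-\varphi}}\,d\varepsilon
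-2\int_{\max(\varphi,\varphi_+)}^{\varphi_-}\sqrt{\frac{\varepsilon-\varphi_+}{\varepsilon-\varphi}}\,d\varepsilon ,\nonumber\\
G_2&=\int_0^{M}\frac{\sqrt{\varepsilon+\varphi_+}-\sqrt{\varepsilon+\varphi_-}}{\sqrt{\varepsilon+\varphi}}\,d\varepsilon
\pm2\int_{-\varphi}^{0}\sqrt{\frac{\varepsilon+\varphi_\pm}{\varepsilon+\varphi}}\,d\varepsilon ,
\label{G12}
\end{align}
where the upper signs refer to $x>x_0$. All these integrals follow from
\[
\int\sqrt{\frac{\varepsilon-a}{\varepsilon-b}}\,d\varepsilon=\sqrt{(\varepsilon-a)(\varepsilon-b)}+(b-a)\ln\big(\sqrt{\varepsilon-a}+\sqrt{\varepsilon-b}\big).
\]
With the notation $u_\pm=\varphi_\pm-\varphi$, $w_\pm=\varphi_\pm^{1/2}$, and $w={\rm sign}(x-x_0)\varphi^{1/2}$, they are
\begin{align*}
G_1&=-\tfrac12\Phi(1+\ln4M)-\sqrt{\Phi u_-}-u_+\ln\big|\sqrt{u_-}-\sqrt\Phi\big|+\tfrac12u_-\ln u_- ,\\
G_2&=-\tfrac12\Phi(1+\ln4M)+w(w_++w_-)+u_-\ln(w_-+w)-u_+\ln(w_+-w).
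\end{align*}
The cutoff cancels in the sum $G_0+G_1+G_2$:
\begin{align}
G={}&-\big(\ln4-\tfrac12\big)\Phi+w(w_++w_-)-\sqrt{\Phi u_-}\nonumber\\
&+u_-\ln\big[(w_-+w)\sqrt{u_-}\,\big]-u_+\ln\big[(w_+-w)\,|\sqrt{u_-}-\sqrt\Phi|\big].
\label{G}
\end{align}
The logarithmic approximation consists in replacing this function by the constant $-\Phi\ln(R/d)$.

\section{Structure and motion of current sheet}

The untrapped current is smaller than $j_{tr}$ in the parameters (\ref{small}). To leading order, therefore,
\begin{equation}
\varphi''=K\hat SE,\qquad K=4\pi eC\sigma_0/c^2p_F ,
\label{sheet}
\end{equation}
in the region $\varphi<\varphi_+$, and $|\varphi'|=1/R$ in the remaining strip.

The right side of Eq.~(\ref{sheet}) depends on $x$ only through $\varphi$, whatever the field $E$. Thus $\varphi'^2$ is a function of $\varphi$, and the sheet stays symmetric about $x_0$ during its motion. Its half-width and the flux are
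\begin{equation}
b=(1-|\xi|)\,d/2,\qquad \Phi=\xi d/R .
\end{equation}
The position $\xi$ is left free at this order and is fixed by Eq.~(\ref{balance}).

For small displacements this is the usual solvability condition. The translation mode $\varphi'$ solves the linearized odd problem with zero derivative at both faces. It has one node, so it is the lowest odd eigenfunction. The other odd eigenvalues are of order $d^{-2}$ or larger, and the admixture of those modes is of relative order $(1+\omega\tau)/\mu$.

For a sheet at rest, $E=E_s$ is uniform. Put $u=\varphi_+-\varphi=\varphi_+\eta$. Equation (\ref{sheet}) gives the strong-current limit of the profile of Refs.~\cite{KMSY,DTY}:
\begin{equation}
R^2\varphi'^2=1-\eta^{3/2},\qquad \varphi_+=\frac{b}{JR},\qquad
J=\frac23B\Big(\frac23,\frac12\Big)=1.7247,
\label{profile}
\end{equation}
\begin{equation}
E_s=\frac{3}{4KR^2\varphi_+^{3/2}}=\frac{E_0}{(1-|\xi|)^{3/2}},\qquad
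E_0=\frac{3(2J)^{3/2}}{16\pi C}\,\frac{cH}{\sigma_0d\,\theta}.
\label{Es}
\end{equation}
Here $B$ is the beta function. Averages over the width of the sheet are $\overline{\eta^a}=(2/3J)B\big((2a+2)/3,1/2\big)$. In particular,
\begin{equation}
\overline{\eta^{-1/2}}=\frac{8\pi}{3\sqrt3J^2},\qquad
\overline\eta=\frac25\,\overline{\eta^{-1/2}},\qquad
\overline{\ln\eta}=\frac{4\pi}{3\sqrt3}+\frac43\ln2-4 .
\label{moments}
\end{equation}

Before using this profile in a dynamic problem, we show that its shape is stable. Consider a symmetric perturbation $v=-\delta u$ at fixed $b$ and fixed current, so that $v=v'=0$ at the edges. It obeys
\begin{equation}
-v''-Vv=-K\hat S\,\delta E,\qquad V=KE_s/2\sqrt u .
\label{lin}
\end{equation}
The function $\chi=4u-(x-x_0)u'$ is positive and satisfies $\chi''+V\chi=0$. Multiplying Eq.~(\ref{lin}) by $\chi$ and integrating, we find
\begin{equation}
[\delta E]=0,\qquad\text{where}\quad [g]\equiv\int\chi\hat Sg\,dx\Big/\int\chi\hat S1\,dx .
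\label{solv}
\end{equation}
The mean $[g]$ has a positive weight.

For $v\propto e^{\lambda t}$, Eq.~(\ref{solv}) implies $\delta E=(p_F\lambda/e)\tilde v$, with $\tilde v=v-[v]$. Multiply Eq.~(\ref{lin}) by $\tilde v^*$ and integrate:
\begin{equation}
\int\big(|v'|^2-V|v|^2\big)dx+[v]^*\,v_V\int V\,dx=-\frac{Kp_F\lambda}{e}\int\tilde v^*\hat S\tilde v\,dx ,
\label{energy}
\end{equation}
where $v_V$ is the mean of $v$ with weight $V$.

The function $u$ is positive, vanishes at the edges, and satisfies $-u''=2Vu$. The Rayleigh principle then gives $\int V|v|^2dx\le\frac12\int|v'|^2dx$. Two means of an even function differ by no more than its variation over half the sheet, so
\[
{\rm Re}\,[v]^*v_V\ge-\tfrac14\big|[v]-v_V\big|^2\ge-\frac b8\int|v'|^2dx .
\]
Equations (\ref{profile})--(\ref{moments}) give $\int V\,dx=2\pi/(\sqrt3\,b)$. The real part of the left side of Eq.~(\ref{energy}) is thus at least
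\[
\Big(\frac12-\frac{\pi}{4\sqrt3}\Big)\int|v'|^2dx>0 .
\]
Hence ${\rm Re}\,\lambda<0$ for every symmetric mode.

We next calculate the static force. Define $\Lambda(\xi)=-(\Phi d)^{-1}\int G\,dx$, with the function (\ref{G}) taken on the profile (\ref{profile}) and its linear continuation into the strip. This is an explicit quadrature. Equation (\ref{balance}) becomes
\begin{equation}
\mu\frac hH=F(\xi)\equiv\frac{\xi}{(1-|\xi|)^{3/2}}\frac{\Lambda(|\xi|)}{\Lambda_0},\qquad
\mu=\frac{4H^2R}{3\pi NeE_0\Lambda_0d^2}=\frac{32\,C}{9J\sqrt{2J}}\,\frac{l}{\Lambda_0\sqrt{Rd}},
\label{static}
\end{equation}
where $\Lambda_0=\Lambda(0)$.

Inside the sheet, only the part of $G$ even in $w$ contributes:
\begin{align}
G_{\rm even}&=-\big(\ln4-\tfrac12\big)\Phi+u_-\ln u_--u_+\ln u_+-\sqrt{\Phi u_-}+u_+\,{\rm arsinh}\sqrt{\Phi/u_+}\nonumber\\
&=-\Phi\Big(\ln\frac4{u_+}-\frac32\Big)-\frac{2\Phi^{3/2}}{3\sqrt{u_+}}+O(\Phi^2/u_+).
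\label{Geven}
\end{align}
The expansion fails only within a distance $R\Phi$ of the edges. The remainder therefore contributes $O(\xi\ln\xi)$ to $\Lambda$. The strip has width $R\Phi$, and $G\to-2\varphi_+$ there as $\Phi\to0$, so it adds $1/J$ to $\Lambda$. Using $\Phi/\varphi_+\simeq2J\xi$ and Eq.~(\ref{moments}), we obtain
\begin{equation}
\Lambda(\xi)=\Lambda_0+\beta\xi^{1/2}+O(\xi\ln\xi),
\label{Lexp}
\end{equation}
\begin{equation}
\Lambda_0=\ln\frac{8JR}{d}-\overline{\ln\eta}-\frac32+\frac1J=\ln\frac Rd+2.362,\qquad
\beta=\frac{16\sqrt2\,\pi}{9\sqrt3\,J^{3/2}} .
\end{equation}

It remains to find the friction. A moving symmetric sheet induces the odd field $E_{\rm odd}=-(p_F/e)\dot x_0\varphi'$, for which $Y[E_{\rm odd}]=-(p_F/e)\dot x_0\Delta n_x$. Its contribution to $hH$ is $\frac34Np_F\dot x_0\int d\Sigma\,(\Delta n_x)^2$.

At $\xi=0$ a flying electron arrives at one face with the same $n_x$ with which it left the other. The friction is then due entirely to surface electrons:
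\begin{equation}
\int d\Sigma\,(\Delta n_x)^2=2\int dn_z\int_{-\varphi_+}^0 8n_\perp(\varepsilon+\varphi_+)\,d\varepsilon=4\pi\varphi_+^2 .
\label{fric}
\end{equation}
As a check, Eq.~(\ref{G}) at $\Phi=0$ gives the same value for $\pi\int G\varphi'dx$. In the units of Eq.~(\ref{static}), this force equals $\tau\dot\xi$, with
\begin{equation}
\tau=\frac{Hd}{2J^2cE_0\Lambda_0}.
\label{tau}
\end{equation}

The width of the sheet changes in first order in $|\xi|$. Since the shape is stable, the symmetric parts of the profile and of $E$ also respond in first order. By mirror symmetry, these changes enter Eq.~(\ref{balance}) multiplied by $\xi$ or $\dot\xi$. Equations (\ref{static}), (\ref{Lexp}), and (\ref{tau}) therefore yield Eqs.~(\ref{main}) and (\ref{const}). The omitted terms are quadratic in the amplitude, up to logarithms.

\section{Cusps in temporal dependence of electric field}

By Eq.~(\ref{signal}), $\Delta{\cal E}=-(Hd/c)\dot\xi$. Introduce the reduced amplitude $m=\mu h_m/H$ and the signal amplitude without the current, $\Delta{\cal E}_L=dh_m\omega/c$. In the limit $\omega\to0$, Eq.~(\ref{static}) gives
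\begin{equation}
\frac{\Delta{\cal E}}{\Delta{\cal E}_L}=\frac{\mu\sin\omega t}{dF/d\xi},\qquad F(\xi)=m\cos\omega t .
\end{equation}
Thus $\mu$ is the amplification factor. If $\Lambda_0$ is replaced by $\ln(R/d)$, it reduces to Eq.~(44) of Ref.~\cite{DTY}.

Near a zero $t_0$ of the AC magnetic field, Eq.~(\ref{Lexp}) gives
\begin{equation}
\frac{|\Delta{\cal E}|}{\Delta{\cal E}_L}\simeq\mu\Big[1-\frac{3\beta}{2\Lambda_0}\big(m\omega|t-t_0|\big)^{1/2}\Big].
\label{cusp}
\end{equation}
The extremum is a cusp with infinite slope. The kink of Ref.~\cite{DTY} comes from the factor $(1-|\xi|)^{-3/2}$ and adds $-3|\xi|$ to the bracket. The cusp dominates it for $|\xi|<\Lambda_0^{-2}$.

The origin of the cusp is the threshold $\varepsilon=\varphi_-$ in $G_1$. A shift of the sheet opens an interval of width $\Phi$ in which electrons just miss the far face and return to the near one. Each of them transfers a momentum proportional to $\Phi^{1/2}$, which produces a force proportional to $\Phi^{3/2}$. The voltage, which follows Eq.~(\ref{Es}), retains its kink.

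Relaxation rounds the cusp. For a slow passage, $\omega\tau\Lambda_0(1+m)\ll1$, the linear solution of Eq.~(\ref{main}) crosses zero at $t_0+\tau$. One iteration in the nonlinear term gives
\begin{equation}
\frac{|\Delta{\cal E}|}{\Delta{\cal E}_L}\simeq\mu\Big[1-\frac{3\beta}{2\Lambda_0}(m\omega\tau)^{1/2}\,
{\cal S}\Big(\frac{t-t_0-\tau}{\tau}\Big)\Big],\qquad
{\cal S}(z)=\int_0^\infty e^{-y}|z-y|^{1/2}dy .
\end{equation}
The function ${\cal S}$ is continuously differentiable and tends to $|z|^{1/2}$ at large $|z|$. Hence Eq.~(\ref{cusp}) applies at $|t-t_0|\gg\tau$.

The same singularity appears in the spectrum. In the expansion $\cos\alpha\,|\cos\alpha|^{1/2}=\sum c_k\cos k\alpha$ over odd $k$, the coefficients are
\[
c_k=\frac{\Gamma(5/2)}{\sqrt2\,\Gamma(7/4+k/2)\,\Gamma(7/4-k/2)},\qquad c_1=0.915,\qquad c_3=c_1/9 .
\]
At small amplitudes and arbitrary $\omega\tau$, the first and third harmonics of the displacement are
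\begin{equation}
\xi_1=\frac{m}{\sqrt{1+\omega^2\tau^2}},\qquad
\xi_3=\frac{\beta c_3}{\Lambda_0}\frac{\xi_1^{3/2}}{\sqrt{1+9\omega^2\tau^2}} .
\label{third}
\end{equation}
The third harmonic grows as $h_m^{3/2}$, whereas a kink would give $h_m^2$.

\section{Surface impedance and absorption}

By symmetry, the first harmonics of $E$ at the two faces are opposite. Write the first harmonic of $\xi$ as ${\rm Re}(\xi_\omega e^{-i\omega t})$. The impedance is then
\begin{equation}
Z=-\frac{2\pi}{c}\frac{\Delta{\cal E}_\omega}{h_m}=-i\mu X_L\frac{\xi_\omega}{m},\qquad X_L=\frac{2\pi\omega d}{c^2}.
\label{Zdef}
\end{equation}
The power absorbed from the wave per unit area of the film is $(c/4\pi)^2h_m^2\,{\rm Re}\,Z$.

For small displacements, Eq.~(\ref{main}) yields
\begin{equation}
Z=Z_\infty\,\frac{-i\omega\tau}{1-i\omega\tau+c_1\beta\xi_1^{1/2}/\Lambda_0},\qquad
Z_\infty=\frac{2\pi d\mu}{c^2\tau}=\frac{16J^2}{3}\frac{p_F}{Ne^2d^2}=15.9\,\frac{p_F}{Ne^2d^2}.
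\label{Z}
\end{equation}
The first nonlinear correction is of order $h_m^{1/2}$, in place of the linear one found in the logarithmic approximation.

In the linear regime the amplification factor is $\mu/(1+\omega^2\tau^2)^{1/2}$. The reactance passes through the maximum $Z_\infty/2$ at $\omega\tau=1$. In the interval
\begin{equation}
1\ll\omega\tau\ll\mu
\end{equation}
the impedance is real and equal to $Z_\infty$.

This value contains neither the current, nor the frequency, nor the mean free path. The current cancels because the magnetic pressure, the induced field, and the square root of the friction coefficient (\ref{fric}) are all proportional to $H$. The mean free path is absent because the friction arises on collisionless chords.

We turn to arbitrary displacements at low frequencies, $\omega\tau\Lambda_0(1+m)\ll1$. Write the stationary profile as $\varphi=(b/R)f(\rho)$, with $\rho=(x-x_0)/b$, and let $q=\rho\,df/d\rho-f$. For $x_0>0$ we have $\dot b=-\dot x_0$. Equations (\ref{Max}) and (\ref{solv}) then give, to first order in the velocity,
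\begin{equation}
E=E_s+\frac Hc\,\dot x_0\Big(q-[q]-\frac{df}{d\rho}\Big).
\end{equation}
In the strip, $q-df/d\rho=2-1/J$. The mean of $q$ over the sheet is $\bar q=(2\overline\eta-1)/J=0.174$.

To find $[q]$, measure $\varepsilon$ in units of $\varphi_+$ and put $Q(\varepsilon)=\int_0^\varepsilon T\,d\varepsilon$. The virial theorem gives $J\langle q\rangle_\varepsilon=3Q/2T-\varepsilon$ and $T\langle\chi\rangle_\varepsilon\propto4(1-\varepsilon)T+3Q$. Therefore
\begin{equation}
[q]=\frac{\int_0^1(3Q/2T-\varepsilon)\,\{4(1-\varepsilon)T+3Q\}\,d\varepsilon}{7J\int_0^1Q\,d\varepsilon}\simeq0.13 .
\end{equation}
The number follows from the series $T\propto1+\varepsilon/16+17\varepsilon^2/1024+\dots$ for the profile (\ref{profile}).

The large logarithm in $G$ multiplies the mean field in the film. Adding its contribution to the friction (\ref{fric}), we obtain
\begin{equation}
F(\xi)+\tau\gamma(\xi)\dot\xi=m\cos\omega t ,
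\label{slow}
\end{equation}
\begin{equation}
\gamma=1+J^2\Lambda_0|\xi|\Big\{(1-|\xi|)\bar q+\Big(2-\frac1J\Big)|\xi|-[q]\Big\}+O(|\xi|)
\simeq1+3.7\Lambda_0|\xi|(|\xi|+0.04).
\label{gamma}
\end{equation}
The remainder, which includes the deformation of the profile, contains no large logarithm. Thus $\gamma$ has power accuracy at $\xi\to0$ and logarithmic accuracy elsewhere.

Solve Eq.~(\ref{slow}) to first order in $\tau$, substitute into Eq.~(\ref{Zdef}), and use $\xi$ as the integration variable. The result is
\begin{equation}
Z=\frac{4\mu X_L}{\pi m}\int_0^{\xi_m}\Big(-i+\frac{\omega\tau\gamma(\xi)}{dF/d\xi}\Big)\sqrt{1-\frac{F^2(\xi)}{m^2}}\;d\xi,\qquad F(\xi_m)=m .
\label{Zlow}
\end{equation}
Its imaginary part is the nonlinear reactance to power accuracy. Its real part is positive, so the film absorbs energy from the wave despite the enhancement of the surface field.

For $H/\mu\ll h_m\ll H$, the reactance tends to $4HX_L/\pi h_m$, in agreement with Ref.~\cite{DTY}. In this range ${\rm Re}\,Z\propto\omega^2/h_m$, and the loss angle tends to the amplitude-independent value $\omega\tau\int_0^1\gamma\,d\xi/(dF/d\xi)$.

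\section{Conclusion}

The AC response of a film with a strong DC current is governed by the motion of the sheet of trapped electrons. Untrapped electrons supply both the restoring force and the friction, and the single function (\ref{G}) describes both. This leads to the Debye impedance (\ref{Z}) with its real plateau, to the cusps (\ref{cusp}), and to the nonlinear absorption (\ref{Zlow}).

Partly specular boundaries are easily included. Let $p$ be the Fuchs coefficient~\cite{Fuchs} of both faces. Consecutive chords have equal $Y[E]$, so each begins with $\Psi=pY[E]/(1-p)$. This multiplies Eq.~(\ref{form}) by $(1+p)/(1-p)$. Consequently $\mu$ and $Z_\infty$ acquire the factor $(1-p)/(1+p)$, while $\tau$, $\Lambda_0$, and $\beta$ are unchanged. The reduced $\mu$ must still be large.

The results are asymptotic in the parameters (\ref{small}) and rely on the relaxation-time model. Small-angle scattering would round the cusps further. We have not treated amplitudes $h_m\sim H$, for which Ref.~\cite{DTY} remains the available theory. When $|\xi|\sim1$ and $\omega\tau\gtrsim1$ simultaneously, Eqs.~(\ref{balance}), (\ref{G}), and (\ref{sheet}) form a closed system, but we have not solved it.

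For an estimate, take $d=10^{-3}$~cm, $l=0.5$~cm, $N=10^{23}$~cm$^{-3}$, $p_F=10^{-19}$~g$\cdot$cm/s, and $H=100$~Oe. Then $\theta\simeq0.13$ and $\mu\simeq10$. The logarithm is $\Lambda_0=6.5$, against $\ln(R/d)=4.1$, so the logarithmic approximation overestimates the amplification by more than 50\%. The relaxation time is $\tau\simeq10^{-6}$~s, far longer than $1/\nu$, and $Z_\infty\simeq6\times10^{-5}$~Ohm. The reactance should therefore peak near 150~kHz. A direct test would be to change the DC current: the peak should shift as $\Lambda_0/H^{1/2}$ while its height stays fixed.

\end{document}
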